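\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\im}{\operatorname{im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gr}{\widetilde G}
\newcommand{\w}{\widetilde w}
\newcommand{\wa}{\widetilde a}
\newcommand{\ow}{\overline w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology rings of $\widetilde G_{2^t,4}$: a short proof]
{Cohomology rings of oriented Grassmann manifolds $\widetilde G_{2^t,4}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the presentation of the mod 2 cohomology algebra of $\gr_{2^t,4}$ due to Colovi\'c, Jovanovi\'c and Prvulovi\'c. The only topological inputs are Borel's description of the cohomology of the unoriented Grassmannian and the Gysin sequence of the double covering. We also compute one of the two polynomials left undetermined in that presentation, and both of them for $t=3$.
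\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $G_{n,k}$ and $\gr_{n,k}$ be the Grassmann manifolds of unoriented and of oriented $k$-planes in $\mathbb R^n$, where $n\geqslant2k$, and let $p:\gr_{n,k}\to G_{n,k}$ be the double covering. Borel \cite{Borel} described the mod 2 cohomology algebra of $G_{n,k}$ for all $n$ and $k$, but that of $\gr_{n,k}$ is known only in special cases. Korba\v s and Rusin \cite{KR} settled the case $k=2$, and the case $k=3$ is treated in \cite{BC,CP,JP,MW}. For $k=4$, the characteristic rank was computed in \cite{Korbas,PR}, small values of $n$ were examined in \cite{Rusin}, and the cup-length was recently found in \cite{Subotic}.

The purpose of this paper is to reprove the following theorem of Colovi\'c, Jovanovi\'c and Prvulovi\'c \cite[Theorem 1.1]{CJP}.

\begin{theorem}\label{main}
For every $t\geqslant3$ there are polynomials $P,Q\in\Z_2[w_2,w_3,w_4]$ such that, as graded algebras,
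\[
H^*(\gr_{2^t,4};\Z_2)\cong\frac{\Z_2[w_2,w_3,w_4,a]}{(g_{2^t-2},\,g_{2^t-1},\,g_{2^t},\,a^2+Pa+Q)},
\]
with $w_i$ in degree $i$ and $a$ in degree $2^t-4$.
\end{theorem}

Here $g_r$ is the component of degree $r$ of the power series $(1+w_2+w_3+w_4)^{-1}$. The isomorphism takes $w_i$ to the $i$-th Stiefel--Whitney class of the canonical bundle, and $a$ to a class outside $\im p^*$.

The proof in \cite{CJP} compares the spectral sequences of two sphere bundles and then computes a Gr\"obner basis. It relies on the cohomology algebra of $\gr_{2^t,3}$, on the characteristic rank, and on a separate calculation for $t=3$. We need none of this. One of Borel's four relations for $G_{2^t,4}$ factors as $w_1u$, and it is not a zero divisor modulo the other three. It follows at once that the annihilator of $w_1$ is generated by $u$, and that of $u$ by $w_1$. The Gysin sequence then says that the cohomology of $\gr_{2^t,4}$ is a free $\im p^*$-module of rank two, which is the theorem.

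The closest earlier work is that of Matszangosz and Wendt \cite{MW}, who study the Gysin sequence as a sequence of $\im p^*$-modules and compute the annihilator of $w_1$ by Koszul homology. They note in \cite[Section 2]{MW} that this module is free whenever it is cyclic, and they propose cyclicity for $\gr_{2^t,4}$ as a conjecture on the basis of examples. The factorization, and the class $u$, go back to Korba\v s \cite{Korbas}. That a redundant relation simplifies the cohomology of a homogeneous space is familiar from Baum's notion of deficiency \cite{Baum}, which is discussed for oriented Grassmannians in \cite[Section 4]{MW2}. Our two lemmas on zero divisors are standard algebra (see \cite[Section 3]{Stanley} and \cite[Section 1]{HS}), and we prove both. What we add is the observation that they give Theorem \ref{main} directly, without Koszul homology or Poincar\'e duality.

Section \ref{sec:prelim} collects the background, and Section \ref{sec:gen} finds the module basis. The proof of Theorem \ref{main} is completed in Subsection \ref{sec:proof}. The rest of the paper is not needed for it: Subsection \ref{sec:extra} shows that $P=g_{2^{t-1}-2}^2$ and applies the argument to other Grassmannians, and Section \ref{sec:t3} shows that $Q=0$ for $t=3$.

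\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology of Grassmann manifolds}

All cohomology has coefficients in $\Z_2$. Let $R=\Z_2[w_1,\dots,w_k]$, with $w_i$ in degree $i$. Write $\ow_r$ for the component of degree $r$ of $\ow=(1+w_1+\dots+w_k)^{-1}$, and $g_r$ for the polynomial obtained from $\ow_r$ by setting $w_1=0$. Borel's description \cite{Borel} is
\begin{gather}
H^*(G_{n,k})=R/I,\qquad I=(\ow_{n-k+1},\dots,\ow_n),\label{borel}\\
\sum_{r\geqslant0}\dim H^r(G_{n,k})\,q^r=\prod_{i=1}^k\frac{1-q^{n-k+i}}{1-q^i},\label{betti}
\end{gather}
where $w_i$ represents the $i$-th Stiefel--Whitney class of the canonical bundle. For $f\in R$ we denote by $[f]$ its class in $H^*(G_{n,k})$, and we put $\widetilde f=p^*[f]$.

The covering $p$ is the sphere bundle of the determinant of the canonical bundle, so it has an exact Gysin sequence
\[
H^{r-1}(G_{n,k})\xrightarrow{w_1}H^r(G_{n,k})\xrightarrow{p^*}H^r(\gr_{n,k})\xrightarrow{\delta}H^r(G_{n,k})\xrightarrow{w_1}H^{r+1}(G_{n,k}).
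\]
This is a sequence of $H^*(G_{n,k})$-modules, that is, $\delta(\widetilde fz)=[f]\delta(z)$. By exactness, $\widetilde f=0$ if and only if $f\in I+(w_1)$. Hence
\begin{equation}\label{image}
\im p^*\cong\Z_2[w_2,\dots,w_k]/(g_{n-k+1},\dots,g_n).
\end{equation}

Powers of two enter the proof only through the next lemma, which is \cite[Lemma 2.3]{Korbas}.

\begin{lemma}\label{vanish}
If $k\in\{3,4\}$ and $t\geqslant2$, then $g_{2^t-3}=0$. Equivalently, $w_1$ divides $\ow_{2^t-3}$.
\end{lemma}

\begin{proof}
The series $g=\sum_rg_r$ is the inverse of $1+w_2+\dots+w_k$, so
\[
g=(1+w_2+\dots+w_k)\,g^2,\qquad g^2=\sum_rg_r^2 .
\]
The only term of odd degree in the parentheses is $w_3$. Comparing odd degrees gives $g_1=0$ and $g_{2r+3}=w_3g_r^2$ for $r\geqslant0$. Since $2(2^t-3)+3=2^{t+1}-3$, the lemma follows by induction on $t$.
\end{proof}

\subsection{Regular sequences}

Let $f_1,\dots,f_k$ be homogeneous generators of $I$ whose degrees are $n-k+1,\dots,n$ in some order, for example those in (\ref{borel}). Put $J=(f_2,\dots,f_k)$.

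\begin{lemma}\label{regular}
Multiplication by $f_1$ is injective on $R/J$.
\end{lemma}

\begin{proof}
Choose homogeneous polynomials $e_1,\dots,e_m$ whose classes form a basis of $R/I$, and consider the products
\begin{equation}\label{products}
e_jf_1^{i_1}\cdots f_k^{i_k},\qquad 1\leqslant j\leqslant m,\quad i_1,\dots,i_k\geqslant0.
\end{equation}
They span $R$, by induction on the degree: a homogeneous polynomial is a linear combination of the $e_j$ plus a sum $\sum h_if_i$ in which the $h_i$ have smaller degree. By (\ref{betti}), the generating function counting these products by degree is
\[
\prod_{i=1}^k\frac{1-q^{n-k+i}}{1-q^i}\cdot\prod_{i=1}^k\frac1{1-q^{n-k+i}}=\prod_{i=1}^k\frac1{1-q^i},
\]
which also counts the monomials of $R$. So the products (\ref{products}) form a basis of $R$.

The ideal $J$ is spanned by those with $i_2+\dots+i_k>0$. Therefore the cosets of the $e_jf_1^i$ form a basis of $R/J$, and multiplication by $f_1$ maps this basis injectively into itself.
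\end{proof}

\section{A generating set for the algebra $H^*(\gr_{2^t,4})$}\label{sec:gen}

In this section we assume that the generators $f_1,\dots,f_k$ can be chosen so that
\begin{equation}\label{factor}
f_1=w_1u\quad\text{for some }u\in R,
\end{equation}
and we let $d$ be the degree of $u$. By Lemma \ref{vanish}, this holds for $(n,k)=(2^t,4)$ with $f_1=\ow_{2^t-3}$ and $d=2^t-4$.

\begin{lemma}\label{pair}
In $H^*(G_{n,k})$ the annihilator of $[w_1]$ is generated by $[u]$, and the annihilator of $[u]$ is generated by $[w_1]$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be either $(w_1,u)$ or $(u,w_1)$, so that $xy=f_1$ and $[x][y]=0$. Suppose that $[x][f]=0$. Since $I=J+(xy)$, we have $x(f-hy)\in J$ for some $h\in R$. Multiplying by $y$ gives $f_1(f-hy)\in J$, so $f-hy\in J$ by Lemma \ref{regular}. Thus $[f]=[h][y]$.
\end{proof}

Since $[w_1][u]=0$, the Gysin sequence provides a class $\wa\in H^d(\gr_{n,k})$ with $\delta(\wa)=[u]$. Fix any such class.

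\begin{theorem}\label{basis}
Every element of $H^*(\gr_{n,k})$ can be written uniquely as $b+c\,\wa$ with $b,c\in\im p^*$.
\end{theorem}

\begin{proof}
Let $z\in H^*(\gr_{n,k})$. The class $\delta(z)$ is annihilated by $[w_1]$, so by Lemma \ref{pair} there is $f\in R$ with $\delta(z)=[f][u]=\delta(\widetilde f\,\wa)$. Hence $z-\widetilde f\,\wa\in\ker\delta=\im p^*$.

For uniqueness, suppose that $b+\widetilde f\,\wa=0$ with $b\in\im p^*$. Applying $\delta$ gives $[f][u]=0$. By Lemma \ref{pair}, $[f]$ is a multiple of $[w_1]$. So $\widetilde f=0$, and then $b=0$.
\end{proof}

\section{Cohomology algebra $H^*(\gr_{2^t,4})$}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Let $(n,k)=(2^t,4)$ and $d=2^t-4$. By (\ref{image}) and Lemma \ref{vanish}, we may identify $\im p^*$ with
\[
C=\Z_2[w_2,w_3,w_4]/(g_{2^t-2},g_{2^t-1},g_{2^t}).
\]
By Theorem \ref{basis}, $\wa^2=\widetilde P\,\wa+\widetilde Q$ for some $P,Q\in\Z_2[w_2,w_3,w_4]$, which we may take homogeneous of degrees $d$ and $2d$. So $a\mapsto\wa$ defines a morphism of graded $C$-algebras
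\[
C[a]/(a^2+Pa+Q)\longrightarrow H^*(\gr_{2^t,4}).
\]
The source is a free $C$-module with basis $1,a$, because $a^2+Pa+Q$ is monic. The target is free with basis $1,\wa$, by Theorem \ref{basis}. The morphism is therefore an isomorphism, and $\wa\notin\im p^*$. \qed

\subsection{Some additional facts}\label{sec:extra}

It is shown in \cite{CJP} that $P\neq0$. We can compute it, using the fact that $\delta$ commutes with the Steenrod squares \cite[Section 2]{MW2}.

\begin{proposition}\label{P}
Any class in $H^{2^t-4}(\gr_{2^t,4})\setminus\im p^*$ can serve as $\wa$, and one can always take $P=g_{2^{t-1}-2}^2$. In particular, $\wa^2\neq0$.
\end{proposition}

\begin{proof}
By Theorem \ref{basis}, any two such classes differ by an element of $\im p^*$, so $\delta$ maps all of them to $[u]$. Next,
\[
\delta(\wa^2)=\delta(Sq^d\wa)=Sq^d[u]=[u]^2=\delta(\widetilde u\,\wa).
\]
Thus $\wa^2+\widetilde u\,\wa\in\im p^*$, and we can take $P=u|_{w_1=0}$. Now $\ow=(g^{-1}+w_1)^{-1}\equiv g+w_1g^2$ modulo $w_1^2$. In degree $2^t-3$ this reads $w_1u\equiv w_1g_{2^{t-1}-2}^2$, which gives the formula for $P$.

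Setting $w_3=w_4=0$ turns $P$ into $w_2^{2^{t-1}-2}$, and $C$ has no relations in degree $2^t-4$. So $\widetilde P\neq0$, and $\wa^2\neq0$ by Theorem \ref{basis}.
\end{proof}

The argument of Subsection \ref{sec:proof} works whenever (\ref{factor}) holds. The following list includes the families $\gr_{2^t,5}$ and $\gr_{n,4}$, $2^t-3\leqslant n\leqslant2^t+1$, of the conjecture in \cite[Section 2]{MW}. The presentations for $k=3$ are known \cite{BC,CP,JP}, and the identity used in case (c) lifts a syzygy found in \cite{MW}.

\begin{proposition}
Let $t\geqslant3$ and $n\geqslant2k$. In each of the cases
\begin{itemize}
\item[(a)] $k\in\{3,4\}$, \ $2^t-3\leqslant n\leqslant2^t+k-4$, \ $d=2^t-4$;
\item[(b)] $k\in\{3,4\}$, \ $n=2^t+k-3$, \ $d=n-1$;
\item[(c)] $k\geqslant3$ odd, \ $n=2^t$, \ $d=n-1$;
\end{itemize}
there are $P,Q\in\Z_2[w_2,\dots,w_k]$ such that, with $a$ in degree $d$,
\[
H^*(\gr_{n,k})\cong\Z_2[w_2,\dots,w_k,a]/(g_{n-k+1},\dots,g_n,\,a^2+Pa+Q).
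\]
\end{proposition}

\begin{proof}
It suffices to verify (\ref{factor}). In case (a), take $f_1=\ow_{2^t-3}$. In case (b), replace the generator $\ow_n$ by
\[
f_1=\ow_n+w_1\ow_{n-1}+\dots+w_{k-1}\ow_{n-k+1}=w_k\ow_{2^t-3}.
\]
In both cases $w_1$ divides $f_1$ by Lemma \ref{vanish}.

In case (c), let $v$ and $v'$ be the even and odd parts of $1+w_1+\dots+w_k$, and put $h=v\ow$. From $\ow=(v+v')\ow^2$ we get $h=h^2+vv'\ow^2$, and the last summand has only components of odd degree. So the components of $h$ satisfy $h_{2r}=h_r^2$ and $h_1=w_1$. We can therefore replace $\ow_n$ by
\[
f_1=\ow_n+w_2\ow_{n-2}+\dots+w_{k-1}\ow_{n-k+1}=h_{2^t}=w_1^{2^t}.\qedhere
\]
\end{proof}

\section{The case $t=3$}\label{sec:t3}

For $\gr_{8,4}$ the last relation is determined in \cite[Section 5]{CJP} up to one coefficient: it is $a^2+w_2^2a+\gamma w_2w_3^2$ with $\gamma\in\Z_2$. We show that $\gamma=0$.

We use the following fact of Harvey and Lawson \cite[Chapter IV]{HL}. The Cayley $4$-form $\Phi$ on $\mathbb R^8$, regarded as a function on $\gr_{8,4}$, has maximum $1$, and the set $M=\Phi^{-1}(1)$ is a closed submanifold of dimension $12$. This submanifold is also used to study the homology of $\gr_{8,4}$ in \cite{ZS}.

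\begin{proposition}
Every $\wa\in H^4(\gr_{8,4})\setminus\im p^*$ satisfies $\wa^2=\w_2^2\,\wa$. Consequently,
\[
H^*(\gr_{8,4})\cong\Z_2[w_2,w_3,w_4,a]/(g_6,\,g_7,\,g_8,\,a^2+w_2^2a).
\]
\end{proposition}

\begin{proof}
Let $c\in H^4(\gr_{8,4})$ be Poincar\'e dual to $M$. We first check that $c\notin\im p^*$. Take an oriented orthonormal basis $e_1,e_2,e_3,v_0$ of a plane $V\in M$. Let $S\subset\gr_{8,4}$ be the $4$-sphere of planes with oriented orthonormal basis $e_1,e_2,e_3,v$, where $v$ varies. On $S$ the function $\Phi$ is linear in $v$ and has its maximum $1$ at $v_0$, so it equals $\langle v,v_0\rangle$. Hence $S\cap M=\{V\}$. The Hessian of $\Phi$ at $V$ is negative definite on $T_VS$ and vanishes on $T_VM$. These spaces have complementary dimensions, so the intersection is transverse and $c|_S\neq0$. The canonical bundle is trivial over $S$, and it follows that $c\notin\im p^*$.

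Let $\tau$ be the deck transformation of $p$. Since $\Phi\circ\tau=-\Phi$, the manifolds $M$ and $\tau(M)$ are disjoint, so $c\cdot\tau^*c=0$. The involution $\tau^*$ fixes $\im p^*$, so $\tau^*c\notin\im p^*$. By Theorem \ref{basis}, $\tau^*c=c+b$ with $b\in\im p^*$. Thus $c^2=bc$, and Proposition \ref{P} together with the uniqueness in Theorem \ref{basis} gives $b=\widetilde g_2^{\,2}=\w_2^2$.

Any other choice of $\wa$ differs from $c$ by a linear combination of $\w_2^2$ and $\w_4$. The additive map $z\mapsto z^2+\w_2^2z$ vanishes on both of these classes, because $w_4^2+w_2^2w_4=g_8+w_2g_6$. So it vanishes on $\wa$.
\end{proof}

This argument is special to $\mathbb R^8$, and we do not determine $Q$ for $t\geqslant4$.

\end{document}
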